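# Hadwiger's theorem in cohomogeneity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knoerr classified the continuous, translation invariant, real-valued valuations on convex bodies that are invariant under $SO(n-1)$. We extend his theorem to every compact connected group acting with cohomogeneity one on the unit sphere, and to valuations with values in any finite-dimensional representation. Every such valuation is the sum of a smooth valuation and an explicit integral with a continuous density of one variable. For groups fixing an axis, and for $SO(p)\times SO(q)$-invariant valuations, all summands are identified. An exceptional family occurs for $SO(p)\times SO(p)$ in degree $p$.

## 1. Introduction

Let $n\ge3$ and $1\le j\le n-1$. Let $B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb R^n$. Write $\mathrm{Val}_j$ for the Banach space of continuous, translation invariant, $j$-homogeneous valuations, with norm $\|\mu\|=\sup_{K\subset B}|\mu(K)|$. Mixed volumes and mixed area measures are denoted by $V(\cdots)$ and $S(\cdots)$; see [15] for their standard properties.

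For a compact connected group $G\subset SO(n)$ and a finite-dimensional orthogonal representation $\Gamma$, we study the space
$$\mathcal V=(\mathrm{Val}_j\otimes\Gamma)^G$$
of $G$-equivariant $\Gamma$-valued valuations.

### Previous results

If $G$ is transitive on $\mathbb S$, then $\mathcal V$ is finite-dimensional, by work of Alesker [1, 2]. For $G=SO(n)$ and all $\Gamma$ it was determined by Alesker, Bernig and Schuster [3].

Knoerr [11] treated $G=SO(n-1)$ and $\Gamma=\mathbb R$. For $j\le n-2$ he proved that $\mathcal V$ consists of the principal values $\int f(v_n)\,dS_j(K,v)$, with $f$ in an explicit space of singular densities. Brauner, Hofstätter and Ortega-Moreno [5] gave the equivalent form
$$\mu(K)=\int_{\mathbb S} g(v_n)\,dS(K[j],\mathbb D[n-1-j],v),\qquad g\in C[-1,1],\tag{1}$$
where $\mathbb D$ is the unit disk in $e_n^\perp$.

On convex functions there are related classifications of rotation invariant valuations [7], unitarily invariant valuations [12], and rotation equivariant vector-valued valuations [14]. Each concerns one family of groups and one representation, and corresponds to a group fixing an axis. To my knowledge, these are the strongest previous results for non-transitive compact groups.

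### Setting

Assume that $G$ has *cohomogeneity one*: its largest orbits in $\mathbb S$ are hypersurfaces. Examples are $SO(n-1)$, $SO(p)\times SO(q)$, $U(p)\times U(q)$, and the isotropy representations of rank two symmetric spaces.

We use the standard structure of such actions [6, Ch. IV]. There are exactly two orbits $\Sigma_0,\Sigma_1$ of codimension at least two. Let $\ell\le\pi$ be their distance; $\ell=\pi$ exactly when $G$ fixes a nonzero vector. The orbits are the level sets of $\theta=\operatorname{dist}(\cdot,\Sigma_0)$. Normal geodesics identify $M=\{\theta=\ell/2\}$ with the unit normal bundle of either $\Sigma_i$, and identify $\mathbb S^\circ=\mathbb S\setminus(\Sigma_0\cup\Sigma_1)$ with $(0,\ell)\times M$.

Fix a shortest geodesic $\gamma:[0,\ell]\to\mathbb S$ from $\Sigma_0$ to $\Sigma_1$. Its interior points have a common stabilizer $G_\gamma$. The orbits through them have tangent space $U$, the orthogonal complement of the plane of $\gamma$.

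Write $H_f=\nabla^2f+fI$ for $f$ on $\mathbb S$, and $H_K=H_{h_K}$ for a body with support function $h_K$. Put
$$\nu=\nabla\theta,\qquad N=\nu\otimes\nu,\qquad \mathbb D=\operatorname{conv}M,\qquad A=H_{\mathbb D}.$$
We will see that $A\nu=0$ and $A>0$ on $\nu^\perp$. For a symmetric tensor $H$ on $\mathbb S^\circ$ set
$$\widehat H=(N+A)^{-1/2}H(N+A)^{-1/2}.$$

For a Euclidean space $W$, multiply in $\Lambda W\otimes\Lambda W$ by taking wedge products in both factors. Let $\mathcal Q^k(W)$ be the span of the products of $k$ symmetric 2-tensors. Since $\langle e_I\otimes e_J,H^k\rangle=k!\det H_{IJ}$, an element $P\in\mathcal Q^k(W)$ amounts to a linear combination $H\mapsto\langle P,H^k\rangle$ of $k\times k$ minors. Put
$$F=(\mathcal Q^{j-1}(U)\otimes\Gamma)^{G_\gamma},\qquad \mathcal C=\{g\in C([0,\ell];F):g(0)=g(\ell)=0\},$$
with the supremum norm. Extend $g\in\mathcal C$ equivariantly from $\gamma$ to $\mathbb S^\circ$. For $K$ with smooth support function define
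$$\Phi(g)(K)=\int_0^\ell\!\int_M\big\langle Ng,\widehat H_K^{\,j}\big\rangle\,dM\,d\theta\in\Gamma.\tag{2}$$

Call a valuation *smooth* if it is a finite linear combination of mixed volumes whose reference bodies have smooth support functions.

### New results

**Theorem A.** *For every such $G$, every $\Gamma$ and every $g\in\mathcal C$, the integral (2) converges absolutely and extends uniquely to a valuation $\Phi(g)\in\mathcal V$. The map $\Phi:\mathcal C\to\mathcal V$ is a bounded Fredholm operator, and it is injective if $\ell<\pi$. There is a finite-dimensional space $Y$ of smooth valuations such that*
$$\mathcal V=Y\oplus\Phi(\mathcal C).$$

We do not compute $\dim Y$ for all $G$. The next two theorems give explicit complements of $\Phi(\mathcal C)$.

**Theorem B.** *Let $G$ fix $e_n$ and act transitively on the unit sphere $M$ of $E=e_n^\perp$. For every $\Gamma$, the space $\mathcal V$ consists exactly of the valuations*
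$$\mu(K)=\mu_0(K|E)+\Phi(g)(K),\qquad \mu_0\in(\mathrm{Val}_j(E)\otimes\Gamma)^G,\quad g\in\mathcal C.$$
*Here $K|E$ is the orthogonal projection, and $\mu_0$ is the restriction of $\mu$ to $E$. Moreover, $\Phi(g)=0$ if and only if $g=e\sin\theta$, where $e\in F$ and the valuation $\mu_e(L)=\int_M\langle e,H_L^{j-1}\rangle$ on $E$ is zero.*

For $G=SO(n-1)$ this classifies zonal tensor valuations of every rank. If also $\Gamma=\mathbb R$, then $\dim F=1$, and $\Phi(g)$ is an integral (1) with density vanishing at the poles. By Hadwiger's theorem, $\mu_0(K|E)$ is the integral (1) with density $c|v_n|$. So Knoerr's theorem, in the form (1), is this special case.

For the next theorem let $p,q\ge2$ and $\mathbb R^n=\mathbb R^p\times\mathbb R^q$. Let $B_1,B_2$ be the unit balls of the factors. At $v=(x,y)\in\mathbb S$ we have $|x|=\cos\theta$ and $|y|=\sin\theta$.

**Theorem C.** *The $SO(p)\times SO(q)$-invariant elements of $\mathrm{Val}_j$ are exactly the valuations*
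$$\sum_{\substack{a+b=n-j\\0\le a\le p,\ 0\le b\le q}}\!\!c_{ab}V(K[j],B_1[a],B_2[b])
+\!\!\sum_{\substack{a+b=n-1-j\\0\le a<p,\ 0\le b<q}}\int g_{ab}(\theta)\,dS(K[j],B_1[a],B_2[b],\cdot)+\Xi(g_*)(K).$$
*The constants $c_{ab}$ and the functions $g_{ab},g_*$, continuous on $[0,\pi/2]$ and zero at both endpoints, are arbitrary and uniquely determined. The last term occurs only if $p=q=j$. It is the continuous extension of*
$$\Xi(g_*)(K)=\int_{\mathbb S}\frac{g_*(\theta)}{(|x||y|)^{(p+1)/2}}\det\Big(\frac{\partial^2h_K}{\partial x_i\partial y_k}\Big)\,dv.$$

Section 7 shows that representation by continuous densities fails for every group of higher cohomogeneity.

The plan of bounding the density by the valuation and then approximating is Knoerr's, and the reference body $\mathbb D$ generalizes the disk of [5]. Their test bodies are invariant cones, which do not suffice here: $\Phi(g)$ can be nonzero and vanish on all invariant bodies, as $\Xi(g_*)$ does. We use instead a differential equation for $g$ with a nonnegative potential.

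## 2. Preliminaries

We identify vectors and covectors. The symbol $\odot$ denotes the symmetrized tensor product. For symmetric tensors, $|H|\le H'$ means $-H'\le H\le H'$.

### 2.1. Double forms and smooth valuations

The space $\mathcal Q^k(W)$ is spanned by the powers $H^k$. It is also spanned by the elements $\eta\otimes\eta$ with $\eta$ decomposable, so $*\otimes*$ maps it onto $\mathcal Q^{d-k}(W)$, where $d=\dim W$. The number $\langle(*\otimes*)(H_{k+1}\cdots H_d),H_1\cdots H_k\rangle$ is a constant multiple of the mixed discriminant $D(H_1,\dots,H_d)$.

For an orthonormal basis $e_a$, let $w_a,\iota_a$ be exterior and interior multiplication on the first factor. Let $\tilde w_a,\tilde\iota_a$ be those on the second. Operators on different factors commute. Put $p_a=\iota_aw_a$, $\tilde p_a=\tilde\iota_a\tilde w_a$, and
$$\mathsf h_W=\sum_a(p_a-\tilde p_a),\qquad \mathsf b_W=\sum_aw_a\tilde\iota_a.$$
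The classical characterization by the first Bianchi identity reads
$$\mathcal Q(W):=\bigoplus_k\mathcal Q^k(W)=\ker\mathsf h_W\cap\ker\mathsf b_W.\tag{3}$$
Indeed, the kernel of $\mathsf b_W$ on $\Lambda^kW\otimes\Lambda^kW$ is $GL(W)$-irreducible by skew duality [9, §4.1], and it contains $\mathcal Q^k(W)$. By symmetry, $\mathsf b_W^*$ also vanishes on $\mathcal Q(W)$.

For functions $f,u$ on $\mathbb S$,
$$2\,df\odot du=H_{fu}-fH_u-uH_f+fuH_1.\tag{4}$$
Apply this to the coordinates of $\mathbb R^n$. It follows that every smooth section of $\mathcal Q^k(T\mathbb S)$ is a finite sum
$$\sum c\,H_{q_1}\cdots H_{q_k},\tag{5}$$
where the $q_i$ belong to a fixed finite set of smooth functions, and the coefficients $c$ depend linearly and pointwise on the section.

Mixed area measures have density $D(H_{K_1},\dots,H_{K_{n-1}})$ on open sets where the support functions are $C^2$. Let $P$ be a smooth section of $\mathcal Q^j(T\mathbb S)$. Applying (5) to $(*\otimes*)P$ shows that
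$$\mu_P(K)=\int_{\mathbb S}\langle P,H_K^j\rangle$$
extends to a smooth valuation. The formula remains valid whenever $h_K$ is $C^2$ near $\operatorname{supp}P$. Conversely, every smooth valuation has this form.

By Alesker's solution of McMullen's conjecture [2], smooth valuations are dense in $\mathrm{Val}_j$. By averaging, the $\mu_P$ with $P$ equivariant and $\Gamma$-valued are dense in $\mathcal V$.

Each $\mu\in\mathrm{Val}_j$ has a symmetric multilinear polarization on differences of support functions [15, §6.3]. With $\|f\|_{dc}=\inf\{t:f=h_K-h_L,\ K,L\subset tB\}$, the polarization formula gives
$$|\mu(f_1,\dots,f_j)|\le C\|\mu\|\prod_i\|f_i\|_{dc}.\tag{6}$$
Also $\|f\|_{dc}\le C\|f\|_{C^2}$.

### 2.2. Geometry of the orbits

Put $e_0=\nu$. Choose an orthonormal basis $e_1,\dots,e_{n-2}$ of $U$ diagonalizing $\nabla\nu$ at $\gamma(\ell/2)$. Write the eigenvalues as $\cot(\ell/2+c_a)$, with $0<\ell/2+c_a<\pi$.

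Choose $Y_a$ in the Lie algebra of $G$ with $Y_a\gamma(\ell/2)=e_a$. Then $(Y_a\gamma)''=-Y_a\gamma$, and invariance of $\nu$ gives $(Y_a\gamma)'=\nabla_{Y_a\gamma}\nu$. Hence
$$Y_a\gamma=s_ae_a,\qquad s_a=\frac{\sin(\theta+c_a)}{\sin(\ell/2+c_a)},\qquad \nabla_{e_a}\nu=\lambda_ae_a,\qquad\lambda_a=\frac{s_a'}{s_a}=\cot(\theta+c_a).$$
As $s_a>0$ on $(0,\ell)$, we have $0\le c_a\le\pi-\ell$.

Since $h_{\mathbb D}=\cos(\theta-\ell/2)$, differentiation gives $A\nu=0$ and $Ae_a=s_a^{-1}e_a$. Also $dv=\prod_as_a\,dM\,d\theta$. Let $A^{1/2}_*$ be the action of $A^{1/2}$ on $\Lambda U\otimes\Lambda U$, and put
$$n_a=p_a+\tilde p_a,\qquad \rho=\Big(\prod_as_a\Big)A_*^{1/2}=\prod_as_a^{n_a/2}.$$
The operator $\rho$ is bounded in $\theta$ and preserves $F$. Formula (2) says that $\Phi(g)=\mu_{NR}$ with $R=\rho^{-1}g$.

Split $U=X\oplus Z$, where $X$ is spanned by the $e_a$ with $c_a=0$. Then $X$ is the kernel of the differential of $M\to\Sigma_0$. Near $\Sigma_0$ use tubular coordinates $(x,z)$, where $z$ are local coordinates on $\Sigma_0$ and $x=r\omega$, with $r=\theta$ and $|\omega|=1$. Thus $(\omega,z)$ parametrizes part of $M$.

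Extend the frame $e_a$ by a local section of $G\to M$, and put $\hat e_a=A^{1/2}e_a$. Then $\hat e_a=s_a^{1/2}\bar e_a$ for a coframe $\bar e_a$ on $M$, and $\widehat H$ is the matrix of $H$ in the coframe $(dr,\hat e_a)$. Consequently the following hold, with coefficients smooth in $(r,\omega,z)$ up to $r=0$.

- **(F1)** The $\hat e_a$ belonging to $Z$ and the $dz_i$ are linear combinations of each other.
- **(F2)** The $\hat e_a$ belonging to $X$ are combinations of $\sqrt r\,d\omega$ and $\sqrt r\,dz$. Conversely, $\sqrt r\,d\omega$ is a combination of these $\hat e_a$ and $\sqrt r\,dz$.

In particular, $A$ is comparable to $r|d\omega|^2+|dz|^2$. The same description holds at $\Sigma_1$.

### 2.3. Two bounds

**Lemma 1.** *Formula (2) converges absolutely and defines a bounded operator $\Phi:\mathcal C\to\mathcal V$.*

*Proof.* For $H\ge0$ we have $|\det H_{IJ}|^2\le\det H_{II}\det H_{JJ}$. Therefore
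$$|\langle Ng,\widehat H_K^j\rangle|\le C|g|\sum_{I\ni0}\det(\widehat H_K)_{II}=C|g|\det(\widehat H_K+\widehat A).$$
Moreover, $\det(\widehat H_K+\widehat A)\,dM\,d\theta=\det H_{K+\mathbb D}\,dv$. Its integral over $\mathbb S^\circ$ is at most the surface area of $K+\mathbb D$.

For $g\in C_c^\infty((0,\ell);F)$, the valuation $\Phi(g)$ is smooth and equivariant, and we have shown $\|\Phi(g)\|\le C\|g\|_\infty$. Such $g$ are dense in $\mathcal C$. ∎

**Lemma 2.** *Let $f\in C(\mathbb S)\cap C^2(\mathbb S^\circ)$ satisfy $|f|\le1$ and $|H_f|\le b(\theta)N+A$, where $b\ge0$ is piecewise continuous on $[0,\ell]$ and $\int b\le1$. Then $\|f\|_{dc}\le C$, and the two support functions can be chosen $C^2$ on $\mathbb S^\circ$.*

*Proof.* Enlarging $b$ slightly, assume it is continuous. Solve $u''+u=b$ with $u(0)=u'(0)=0$. Then $|u|,|u'|\le C$. The tensor $H_{u(\theta)}$ has eigenvalue $b$ on $\nu$ and eigenvalues $u+\lambda_au'=O(s_a^{-1})$ on the $e_a$.

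So $h=u(\theta)+C'h_{\mathbb D}$ satisfies $H_h\ge bN+A$ for a suitable $C'$. The 1-homogeneous extensions of $h$ and $h+f$ are continuous, and they are locally convex outside the cones over $\Sigma_0,\Sigma_1$. These cones have codimension at least two, so almost every line misses them. Both functions are therefore convex. ∎

## 3. The differential equation

The tensor in the next lemma is a version of the Rumin differential used by Bernig and Bröcker [4]. Let $\bar\nabla^2$ be the symmetrized second covariant derivative.

**Lemma 3.** *There is a continuous, injective, equivariant linear map $\mu\mapsto T_\mu$ from $\mathrm{Val}_j$ to the distributional sections of $\mathcal Q^{j-1}(T\mathbb S)$ of order at most two, such that*
$$\mu(f_1,\dots,f_j)=\int_{\mathbb S} f_1\langle T_\mu,H_{f_2}\cdots H_{f_j}\rangle\tag{7}$$
*for smooth $f_i$. For $\mu=\mu_P$,*
$$T_\mu=\sum_{a,b\ge0}\iota_a\tilde\iota_b(\bar\nabla^2_{ab}+\delta_{ab})P.\tag{8}$$
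*If $j\ge2$, then for all tangent vectors $\xi$ and all $\Theta\in\mathcal Q^{j-2}$,*
$$\sum_{a\ge0}\langle\nabla_aT_\mu,(e_a\odot\xi)\Theta\rangle=0.\tag{9}$$

*Proof.* By the Codazzi equation, $\nabla H_f$ is totally symmetric. Thus
$$\sum_a(e_a\odot\xi)\nabla_aH_f=0.\tag{10}$$
Indeed, it suffices to check this for tensors $\zeta^{\otimes3}$, and $(\zeta\odot\xi)(\zeta\otimes\zeta)=0$.

For $\mu=\mu_P$, two integrations by parts using (10) give (7) and (8). By (5) and (6),
$$\Big|\int\langle T_\mu,\Theta\rangle\Big|\le C\|\mu\|\,\|\Theta\|_{C^2}.$$
Hence $T_\mu$ depends only on $\mu$, and the map extends by density. Injectivity follows from (7).

Let $\mu$ be smooth. Symmetry of (7) in $f_1,f_2$ says that a second order operator is formally self-adjoint. This forces its coefficient tensor $\langle T_\mu,(e_a\odot e_b)H_{f_3}\cdots H_{f_j}\rangle$ to be divergence free. With (10) this gives (9), which passes to limits. ∎

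Let $\Pi$ be the orthogonal projection onto $\Lambda\nu^\perp\otimes\Lambda\nu^\perp$. An equivariant distribution on $(0,\ell)\times M$ is the same as a distribution in $\theta$ with values in the $G_\gamma$-fixed part of the fibre. So for $\mu\in\mathcal V$ we can define the $F$-valued distribution
$$\tau_\mu=\rho\,\Pi T_\mu\quad\text{on }(0,\ell).$$

**Lemma 4.** *For $g\in\mathcal C$,*
$$\tau_{\Phi(g)}=g''+g-\Omega g,\tag{11}$$
*where*
$$\Omega=\tfrac14\mathsf h^2+\tfrac12(\mathsf b\mathsf b^*+\mathsf b^*\mathsf b)\ge0,\qquad \mathsf h=\sum_{a\ge1}\lambda_a(p_a-\tilde p_a),\qquad\mathsf b=\sum_{a\ge1}\lambda_aw_a\tilde\iota_a.$$
*In particular, $\Omega(\theta)$ preserves $F$.*

*Proof.* By continuity assume $g\in C_c^\infty$. Apply (8) to $P=w_0\tilde w_0R$, where $R=\rho^{-1}g$. For $a\ge1$ we have
$$\nabla_0\nu=0,\quad\bar\nabla^2_{00}\nu=0,\quad\nabla_a\nu=\lambda_ae_a,\quad\bar\nabla_{a0}^2\nu=\tfrac12(\lambda_a'-\lambda_a^2)e_a=-(\lambda_a^2+\tfrac12)e_a.$$
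Also $\Pi\iota_aw_0=\delta_{a0}\Pi$ for all $a$, and likewise in the second factor. So in the Leibniz expansion, an undifferentiated $\nu$ forces the corresponding index to be $0$. With all remaining sums over $a,b\ge1$, we obtain
$$\Pi T=R''+2\mathsf mR'+\Big[1-\sum(\lambda_a^2+\tfrac12)n_a+\sum\lambda_a\lambda_bp_a\tilde p_b+\mathsf k\Big]R,$$
where $\mathsf m=\frac12\sum\lambda_an_a$ and $\mathsf k=\sum\lambda_a\lambda_b\,\iota_aw_b\tilde\iota_b\tilde w_a$.

All these operators commute with every $n_a$, hence with $\rho$. Since $\rho'=\mathsf m\rho$,
$$g''=\rho\big(R''+2\mathsf mR'+(\mathsf m'+\mathsf m^2)R\big).$$
Now (11) follows from the three identities
$$\mathsf m'=-\tfrac12\sum(1+\lambda_a^2)n_a,\qquad \mathsf m^2-\sum\lambda_a\lambda_bp_a\tilde p_b=\tfrac14\mathsf h^2,$$
$$\tfrac12\sum\lambda_a^2n_a-\mathsf k=\tfrac12(\mathsf b\mathsf b^*+\mathsf b^*\mathsf b).$$
The last one uses $\iota_aw_b+w_b\iota_a=\delta_{ab}$ in each factor. ∎

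## 4. The range of $\Phi$ is closed

**Lemma 5.** *For each compact interval $J\subset(0,\ell)$ there is a constant $C$ such that*
$$\Big|\int\varphi\,\tau_\mu\,d\theta\Big|\le C\|\mu\|\int|\varphi''|\,d\theta$$
*for all smooth $\mu\in\mathcal V$ and all smooth $\varphi$ supported in $J$. For fixed $\kappa>1$ and $J=[\varepsilon/\kappa,\kappa\varepsilon]$, the constant is independent of small $\varepsilon$.*

*Proof.* Normalize $\int|\varphi''|=1$. For $e\in F$, let $\Theta$ be the equivariant extension of $A_*^{1/2}e$. Then
$$\int_{\mathbb S}\varphi(\theta)\langle T_\mu,\Theta\rangle=\operatorname{vol}(M)\int\varphi\langle\tau_\mu,e\rangle\,d\theta.$$
For fixed $J$, expand the components of $\Theta$ as in (5) near $\theta^{-1}(J)$. Since $H_{\varphi c}=\varphi''cN+O(1)$, the claim follows from (6), (7) and Lemma 2.

For the uniform statement, use a fixed partition of unity on $M$ to work in one tubular chart. On the shell $\varepsilon/(2\kappa)\le r\le2\kappa\varepsilon$ put
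$$y=(x/\varepsilon,\ z/\sqrt\varepsilon).$$
Call a function on the shell *tame* if its $y$-derivatives of order at most two are bounded independently of $\varepsilon$. The Christoffel symbols in $(x,z)$ are bounded, so a tame function $c$ satisfies
$$|H_{\varepsilon c}|\le C\varepsilon|dy|^2\le C(\varepsilon^{-1}N+A).\tag{12}$$
By Lemma 2, $\|\varepsilon c\|_{dc}\le C$ if $c$ is also compactly supported in the shell and the chart.

By (F1) and (F2), each $\hat e_a$ is $\sqrt\varepsilon$ times a tame combination of the $dy_i$. Thus the localized $\Theta$ is $\varepsilon^{j-1}$ times a tame combination of products of the $dy_i\odot dy_k$. Substitute
$$dy_i=\cos y_i\,d(\sin y_i)-\sin y_i\,d(\cos y_i)$$
and apply (4). After multiplying the resulting functions by tame cutoffs, we can write the localized $\varphi\Theta$ as
$$\sum\varphi c\,H_{\varepsilon q_2}\cdots H_{\varepsilon q_j}.$$
Here the number of terms is bounded, the $c$ are tame, and $\|\varepsilon q_i\|_{dc}\le C$.

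Finally, $|\varphi'|\le1$, $|\varphi|\le C\varepsilon$, and $r/\varepsilon$ is tame. Hence $H_{\varphi c}=\varphi''cN+O(\varepsilon|dy|^2)$. By (12) and Lemma 2, $\|\varphi c\|_{dc}\le C$. Apply (6) and (7). ∎

**Proposition 6.** *The operator $\Phi$ has closed range and finite-dimensional kernel.*

*Proof.* It suffices to show that every bounded sequence $g_i\in\mathcal C$ with $\Phi(g_i)\to0$ has a uniformly convergent subsequence. We may assume $g_i\in C_c^\infty$.

*Step 1: local convergence.* On a compact interval in $(0,\ell)$, Lemmas 4 and 5 and the Hahn–Banach theorem give functions $u_i$ with $\|u_i\|_\infty\to0$ and
$$(g_i-u_i)''=(\Omega-1)g_i.$$
The functions $g_i-u_i$ and their second derivatives are uniformly bounded. By Arzelà–Ascoli, a subsequence of $g_i$ converges locally uniformly on $(0,\ell)$.

Suppose this subsequence is not uniformly Cauchy. Taking differences, we get a new bounded sequence with $\Phi(g_i)\to0$, with $g_i\to0$ locally uniformly, and with $|g_i(\varepsilon_i)|\ge\delta>0$ at some points $\varepsilon_i$. Passing to a subsequence, and exchanging the endpoints if necessary, we may assume $\varepsilon_i\to0$.

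*Step 2: rescaling.* The estimate of Lemma 5 is scale invariant. Locally uniformly for $t>0$,
$$\varepsilon^2\big(\Omega(\varepsilon t)-1\big)\to t^{-2}\Omega_X,\qquad\Omega_X=\tfrac14\mathsf h_X^2+\tfrac12(\mathsf b_X\mathsf b_X^*+\mathsf b_X^*\mathsf b_X).$$
So the argument of Step 1 applies to $t\mapsto g_i(\varepsilon_it)$. A subsequence converges locally uniformly on $(0,\infty)$ to a bounded solution of
$$t^2g_\infty''=\Omega_Xg_\infty,\qquad|g_\infty(1)|\ge\delta.$$
On an eigenspace of $\Omega_X$ with eigenvalue $c\ge0$, the solutions are combinations of the two real powers $t^\alpha$ with $\alpha(\alpha-1)=c$. Boundedness forces $g_\infty$ to be a constant in $\ker\Omega_X$.

Thus $\mathsf h_X$ and $\mathsf b_X$ kill $g_\infty$. By (3), so do $\mathsf h_U$ and $\mathsf b_U$, and hence so do $\mathsf h_Z$ and $\mathsf b_Z$. Applying (3) to $X$ and $Z$ gives $g_\infty\in\mathcal Q(X)\mathcal Q(Z)\otimes\Gamma$. Therefore
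$$g_\infty\in\operatorname{span}\{H^{j-1}:H\text{ symmetric and block diagonal on }X\oplus Z\}\otimes\Gamma.\tag{13}$$

*Step 3: the constant vanishes.* Work in a tubular chart at $\gamma(0)$, and let $m_0=\gamma(\ell/2)\in M$. We use two kinds of test functions.

First, let $f$ be $r\psi_1(\omega)+\psi_2(z)$ multiplied by a smooth cutoff equal to $1$ near $\gamma(0)$, where $\psi_1,\psi_2$ are smooth. Near $\gamma(0)$,
$$H_f=r\big(\nabla_\omega^2\psi_1+\psi_1|d\omega|^2\big)+\partial_z^2\psi_2+\mathcal R.$$
Here $\mathcal R$ is a quadratic form in $dx,dz$. Its coefficients are linear in $(f,\partial f)$, so they are continuous in $(r,\omega,z)$ up to $r=0$.

It follows that $|H_f|\le C(N+A)$ on $\mathbb S^\circ$, so Lemma 2 applies to a multiple of $f$. By (F1) and (F2), the restriction of $\widehat H_f$ to $\nu^\perp$ converges as $r\to0$, uniformly for $m$ near $m_0$, to a block diagonal tensor $H^0(m)$. Choosing $\psi_1,\psi_2$ with zero 1-jets and prescribed second derivatives at $m_0$, we can make $H^0(m_0)$ any symmetric block diagonal tensor.

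Second, take a smooth $\varphi$ that vanishes on $[0,1]$, with $\varphi''\ge0$ supported in $[1,2]$ and $\int\varphi''=1$. Take a cutoff $\zeta(r)$ equal to $1$ near $0$, and $\chi\in C^\infty(M)$ supported near $m_0$. Put
$$\varphi_\varepsilon(r)=\varepsilon\varphi(r/\varepsilon)\zeta(r),\qquad f_\varepsilon=\varphi_\varepsilon\chi,\qquad d_\varepsilon=\varphi_\varepsilon'-\varphi_\varepsilon/r.$$
Since $|\varphi_\varepsilon|\le Cr$ and $|\varphi_\varepsilon'|\le C$, the Hessian in polar coordinates gives
$$H_{f_\varepsilon}=\varepsilon^{-1}\varphi''(r/\varepsilon)\chi N+2d_\varepsilon\,dr\odot d_\omega\chi+O(N+A).$$
The middle term is bounded by $C(r^{-1}d_\varepsilon^2N+A)$. We have $d_\varepsilon=0$ for $r\le\varepsilon$, and $|d_\varepsilon|\le C(\varepsilon/r+r)$ otherwise. Thus $\int r^{-1}d_\varepsilon^2\,dr\le C$, and Lemma 2 gives $\|f_\varepsilon\|_{dc}\le C$. Moreover,
$$\widehat H_{f_\varepsilon}=\varepsilon^{-1}\varphi''(r/\varepsilon)\chi N+O(r^{-1/2}).$$

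Polarizing (2), we obtain
$$\Phi(g_i)(f_{\varepsilon_i},f,\dots,f)=\iint\varepsilon_i^{-1}\varphi''(r/\varepsilon_i)\,\chi\,\langle g_i,\widehat H_f^{\,j-1}\rangle\,dM\,dr+O\Big(\int_0^\ell|g_i|\,r^{-1/2}dr\Big).$$
The left side tends to zero by (6). The error term tends to zero by dominated convergence. Hence
$$\int_M\chi\,\langle g_\infty,(H^0)^{j-1}\rangle\,dM=0.$$
As $\chi$ is arbitrary, $\langle g_\infty,H^0(m_0)^{j-1}\rangle=0$. As $H^0(m_0)$ is an arbitrary block diagonal tensor, (13) gives $g_\infty=0$. This contradicts $|g_\infty(1)|\ge\delta$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

*A density statement.* We claim that the valuations
$$K\mapsto\int\varphi\,dS(K[j],L_1,\dots,L_{n-1-j},\cdot),\qquad\varphi\in C(\mathbb S),\quad L_i\subset E,\tag{14}$$
span a dense subspace of $\mathrm{Val}_j$.

By Alesker's theorem, polarization and approximation, it suffices to treat $V(K[j],Q[n-j])$ for a polytope $Q$. This expression is a valuation in $Q$. Cutting $Q$ by the hyperplanes through its vertices parallel to $E$, we may assume
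$$Q=\operatorname{conv}\big(L\cup(L'+te_n)\big),\qquad L,L'\subset E,\quad t>0.$$

The middle hyperplane cuts $2Q$ into translates of $Q+L$ and $Q+L'$, which meet in a translate of $L+L'$. Apply the valuation $K'\mapsto V(K',K',\dots)$, with any fixed remaining arguments. Expanding gives
$$V(Q,Q,\dots)=V(Q,L+L',\dots)-V(L,L',\dots).$$
Repeated use of this identity leaves at most one copy of $Q$, which proves the claim. By approximation, we may take the $h_{L_i}$ in (14) smooth on $\mathbb S^\circ$. Note that $H_L\nu=0$ for such bodies $L\subset E$.

*The representation.* Let $\mathcal Z\subset\mathrm{Val}_j$ be the closure of the space of all $\mu_{NR}$ with $R$ smooth and compactly supported in $\mathbb S^\circ$. Its elements vanish on bodies in $E$.

In (14), write $\varphi=\varphi_0+\alpha v_n+\beta|v_n|$ with $\varphi_0(\pm e_n)=0$. The first term gives an element of $\mathcal Z$, because $H_{L_i}\nu=0$ and $\varphi_0$ is a uniform limit of functions in $C_c^\infty(\mathbb S^\circ)$. The second term gives zero. The third gives a valuation depending only on $K|E$. By density,
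$$\mu-\mu(\cdot|E)\in\mathcal Z\quad\text{for every }\mu\in\mathrm{Val}_j.$$
Averaging over $G$ maps $\mathcal Z\otimes\Gamma$ into the closure of $\Phi(\mathcal C)$, which equals $\Phi(\mathcal C)$ by Proposition 6. This proves the representation. The converse follows from Lemma 1, and $\mu_0$ is the restriction of $\mu$ because $\Phi(g)$ vanishes on bodies in $E$.

*The kernel.* Here all $\lambda_a$ equal $\cot\theta$, so $\Omega=0$ on $F$. If $\Phi(g)=0$, then (11) gives $g=e\sin\theta$ with $e\in F$.

Conversely, let $e\in F$. Expand $(*\otimes*)e$ on $M$ as in (5), and write all functions as differences of support functions. This expresses $\mu_e$ as a combination of mixed volumes $V^E(\cdot[j-1],L_1,\dots,L_{n-j})$ in $E$. Up to a nonzero constant, $\Phi(e\sin\theta)$ is the same combination of the $V(\cdot[j],L_1,\dots,L_{n-j})$. Fubini's theorem gives
$$\Phi(e\sin\theta)(K)=c\int_{\mathbb R}\mu_e\big((K-te_n)\cap E\big)\,dt,\qquad c\ne0,$$
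with $\mu_e(\emptyset)=0$. Testing on cylinders shows that this vanishes identically exactly when $\mu_e=0$. ∎

### Proof of Theorem A

By Lemma 1 and Proposition 6, it remains to prove finite codimension, and injectivity for $\ell<\pi$. The complement $Y$ can then be chosen smooth, since smooth valuations are dense.

If $\ell=\pi$, finite codimension follows from Theorem B. Indeed, $(\mathrm{Val}_j(E)\otimes\Gamma)^G$ is finite-dimensional. For $j<n-1$ this holds because the equivariant sections over $M$ form a finite-dimensional space and give a dense subspace. For $j=n-1$ it is Hadwiger's characterization of volume.

From now on let $\ell<\pi$.

*Injectivity.* If $\Phi(g)=0$, then $g''+g=\Omega g$. Since $\Omega\ge0$, we have $|g|''\ge-|g|$ wherever $g\ne0$. Choose $c>1$ with $c\ell<\pi$. If $g\ne0$, the function $|g|/\cos(c(\theta-\ell/2))$ has a positive interior maximum. There $|g|''\le-c^2|g|$, a contradiction.

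*The space $\mathcal N=\{\mu\in\mathcal V:\tau_\mu=0\}$ is finite-dimensional.* For $\mu\in\mathcal N$, the tensor $T_\mu$ takes values in $\ker\Pi$ on $\mathbb S^\circ$. If $j=1$, it vanishes there.

If $j\ge2$, then $\ker\Pi\cap\mathcal Q^{j-1}$ is spanned by the elements $(\nu\odot\xi)\Theta$. So (9) expresses $\nabla_\nu T_\mu$ through derivatives of $T_\mu$ along the orbits. By equivariance, those derivatives are linear functions of $T_\mu$ with smooth coefficients. Hence $T_\mu$ satisfies a fixed linear first order ordinary differential equation along $\gamma$. The restrictions $T_\mu|_{\mathbb S^\circ}$ therefore form a finite-dimensional space.

The equivariant distributions of order at most two supported on $\Sigma_i$ also form a finite-dimensional space. To see this, filter them by transversal order. The leading transversal coefficient is an invariant distributional section of a homogeneous vector bundle over $\Sigma_i$. Such a section is smooth and is determined by its value at one point. Since $\mu\mapsto T_\mu$ is injective, $\dim\mathcal N<\infty$.

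*Finite codimension.* Let $\mu\in\mathcal V$ be smooth. Then $\tau_\mu$ is bounded. By Wirtinger's inequality and $\ell<\pi$, the form
$$\int_0^\ell\big(|g'|^2+\langle\Omega g,g\rangle-|g|^2\big)\,d\theta$$
is coercive on the Hilbert space $\{g\in H_0^1((0,\ell);F):\int\langle\Omega g,g\rangle<\infty\}$, which is contained in $\mathcal C$. The Lax–Milgram theorem gives $g\in\mathcal C$ with $g''+g-\Omega g=\tau_\mu$. By Lemma 4, $\mu-\Phi(g)\in\mathcal N$.

Thus $\Phi(\mathcal C)+\mathcal N$ is dense in $\mathcal V$. It is also closed, so it equals $\mathcal V$. ∎

## 6. Proof of Theorem C

Here $\ell=\pi/2$ and $\mathbb D=(B_1+B_2)/\sqrt2$. Also $Z\subset\mathbb R^p$ and $X\subset\mathbb R^q$ have dimensions $p-1$ and $q-1$, and
$$H_{B_1}=I_Z/\cos\theta,\qquad H_{B_2}=I_X/\sin\theta.$$
Abbreviate $S_{ab}(K)=S(K[j],B_1[a],B_2[b],\cdot)$.

*Existence and uniqueness.* The density of $S_{ab}(K)$ with respect to $dM\,d\theta$ is a constant times the sum of the principal minors of $\widehat H_K$ that omit exactly $a$ indices of $Z$ and $b$ indices of $X$. If $p=q=j$, homogeneity of $h_K$ gives
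$$\det(\partial_x\partial_yh_K)=\pm\sin\theta\cos\theta\,\det(H_K)_{\nu Z,\nu X}.$$
Hence $\Xi(g_*)$ is a constant times $\iint g_*\det(\widehat H_K)_{\nu Z,\nu X}\,dM\,d\theta$.

So the integral terms in the theorem are $\Phi(g_{ab}e_{ab})$ and $\Phi(g_*e_*)$, for linearly independent elements $e_{ab},e_*\in F$. In particular, they belong to $\mathcal V$.

They vanish on $K=sB_1+tB_2$, since then $H_K\nu=0$. On this body the mixed volumes in the first sum are positive multiples of the distinct monomials $s^{p-a}t^{q-b}$. This determines the $c_{ab}$, and injectivity of $\Phi$ determines the functions.

By Theorem A, the valuations listed form a closed subspace $\mathcal W\subset\mathcal V$. It remains to show that every smooth $\mu\in\mathcal V$ belongs to $\mathcal W$.

*Reflections.* We first show that $\mu$ is even. The highest weights $(m_1,m_2,\dots)$ of $SO(n)$ occurring in odd valuations have $m_1$ odd and $m_2\in\{0,\pm2\}$; see [3, Theorem 1] and, for the parity, [13, §3.1]. By the Cartan–Helgason theorem [8, §12.3], an irreducible representation with a nonzero $SO(p)\times SO(q)$-fixed vector has $m_1\equiv m_2\pmod2$ when $p,q\ge2$. So the odd part of $\mu$ vanishes.

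We may assume that $\mu$ transforms under $O(p)\times O(q)$ by one of the characters $1,\det_1,\det_2,\det_1\det_2$. By Klain's theorem [10], an even element of $\mathrm{Val}_j$ is zero if it vanishes on all $j$-dimensional subspaces. On each such subspace $E'$ it is a multiple of volume.

By the decomposition into principal angles, $\mathbb R^n$ is an orthogonal sum of lines and planes invariant under the projections onto $E'$ and $\mathbb R^p$. Each plane meets each of $E'$, $\mathbb R^p$, $\mathbb R^q$ in a line. Changing the sign on one summand preserves $E'$ and gives an element of $O(p)\times O(q)$.

For a dense set of $E'$ a plane occurs, and it gives an element with $\det_1=\det_2=-1$. Unless $p=q=j$, a line occurs, and it gives an element with $\det_1\det_2=-1$. So a nonzero $\mu$ falls under one of the following two cases. Write $\mu=\mu_P$, where $P$ transforms by the same character.

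*Case 1: the character is $\det_1\det_2$ and $p=q=j$.* Along $\gamma$ the stabilizer is $O(Z)\times O(X)$. Coordinate sign changes show that in each term $e_I\otimes e_J$ of $P$, every index of $Z$ and $X$ occurs exactly once. Counting indices gives $0\in I\cap J$, so $P=NR$.

The polynomial $\langle R,H^{p-1}\rangle$ is alternating in the $Z$-indices and in the $X$-indices. None of its monomials can therefore contain an entry with both indices in the same block. Hence it is a multiple of $\det H_{ZX}$.

Finally, $R$ is bounded, and $\rho R=c(\sin\theta\cos\theta)^{(p-1)/2}R$ vanishes at both endpoints. Thus $\mu=\Xi(g_*)$ for an admissible $g_*$.

*Case 2: the character is trivial.* We use two observations.

(i) For all $a+b=n-1-j$ and $u\in C[0,\pi/2]$, the valuation $\int u(\theta)\,dS_{ab}$ belongs to $\mathcal W$. Indeed, subtract $u(0)h_{B_1}+u(\pi/2)h_{B_2}$ from the integrand. The measure $S_{ab}$ vanishes on $\mathbb S^\circ$ if $a\ge p$ or $b\ge q$, and mixed volumes with more than $p$ copies of $B_1$ or $q$ copies of $B_2$ vanish.

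(ii) Let $a<p$ and $b<q$. A mixed area measure of $B_1[a]$, $B_2[b]$ and bodies with $C^2$ support functions gives no mass to $\Sigma_0\cup\Sigma_1$. Indeed, let $h_L$ be $C^2$ and $s,t>0$. The boundary points of $L+sB_1+tB_2$ with a normal in $\Sigma_0$ form a family of $q$-balls of radius $t$ over the boundary of $(L|\mathbb R^p)+sB_1$. Their area is $t^q$ times a quantity independent of $t$. Compare coefficients and polarize in $L$. The argument for $\Sigma_1$ is the same.

Sign changes and permutations in $O(Z)\times O(X)$ show that $\langle P,H_K^j\rangle$ is a combination of principal minors, symmetric within each block. It is therefore a combination, with coefficients continuous on $[0,\pi/2]$, of the mixed discriminants
$$D\big(H_K[j],H_{B_1}[a],H_{B_2}[b]\big)\quad\text{and}\quad D\big(H_K[j],N,H_{B_1}[a],H_{B_2}[b]\big),\qquad a<p,\ b<q.$$
Terms of the first kind integrate to elements of $\mathcal W$, by (i) and (ii).

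Consider a term of the second kind, with coefficient $\beta$. Solve
$$u''+u=\frac{\beta}{\cos\theta+\sin\theta},\qquad u'(0)=u'(\pi/2)=0.$$
This is possible because the homogeneous problem has only the zero solution. Then $u(\theta)\in C^2(\mathbb S)$, and
$$H_{u(\theta)}=(u''+u)N+(u\cos\theta-u'\sin\theta)H_{B_1}+(u\sin\theta+u'\cos\theta)H_{B_2}.$$
By symmetry of mixed volumes,
$$\int(\cos\theta+\sin\theta)\,dS\big(K[j],u(\theta),B_1[a],B_2[b],\cdot\big)=\int u(\theta)\,d\big(S_{a+1,b}(K)+S_{a,b+1}(K)\big).$$
The right side belongs to $\mathcal W$ by (i). By (ii), the left side is the integral of our term plus integrals of terms of the first kind. Hence $\mu\in\mathcal W$. ∎

## 7. Higher cohomogeneity

By Theorem A, every $\mu\in\mathcal V$ equals $\int\langle P,H_K^j\rangle$ on smooth bodies, with $P$ continuous near each principal orbit. This fails for every group whose principal orbits have codimension $k\ge2$ in $\mathbb S$, already for $j=1$ and $\Gamma=\mathbb R$.

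Identify a closed neighbourhood of a principal orbit $O$ equivariantly with $O\times\{t\in\mathbb R^k:|t|\le1\}$. With $s(K)$ the Steiner point, put
$$\mu(K)=\int_O\int_{|t|\le1}|t|^{1/2-k}\,\partial_{t_1}h_{K-s(K)}\,dt\,dO.$$
This is an invariant element of $\mathrm{Val}_1$. It is continuous because the weight is integrable, and gradients of convergent support functions converge boundedly almost everywhere.

Choose $\varphi\in C_c^\infty(\mathbb R^k)$ with $\int|t|^{1/2-k}\partial_1\varphi\ne0$, and let $f_\varepsilon=\varphi(t/\varepsilon)$. Then $\mu(f_\varepsilon)=c\,\varepsilon^{-1/2}+o(1)$ with $c\ne0$. On the other hand, $\int|H_{f_\varepsilon}|=O(\varepsilon^{k-2})$ stays bounded. So $\mu$ has no density $P$ that is bounded near $O$.

## References

1. S. Alesker, *On P. McMullen's conjecture on translation invariant valuations*, Adv. Math. 155 (2000).
2. S. Alesker, *Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture*, Geom. Funct. Anal. 11 (2001).
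3. S. Alesker, A. Bernig, F. E. Schuster, *Harmonic analysis of translation invariant valuations*, Geom. Funct. Anal. 21 (2011).
4. A. Bernig, L. Bröcker, *Valuations on manifolds and Rumin cohomology*, J. Differential Geom. 75 (2007).
5. L. Brauner, G. C. Hofstätter, O. Ortega-Moreno, *The Klain approach to zonal valuations*, arXiv:2410.18651.
6. G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
7. A. Colesanti, M. Ludwig, F. Mussnig, *The Hadwiger theorem on convex functions, I*, arXiv:2009.03702.
8. R. Goodman, N. R. Wallach, *Symmetry, Representations, and Invariants*, Springer, 2009.
9. R. Howe, *Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond*, Israel Math. Conf. Proc. 8 (1995).
10. D. A. Klain, *Even valuations on convex bodies*, Trans. Amer. Math. Soc. 352 (2000).
11. J. Knoerr, *Zonal valuations on convex bodies*, arXiv:2409.01897.
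12. J. Knoerr, *A geometric decomposition for unitarily invariant valuations on convex functions*, arXiv:2408.01352.
13. J. Kotrbatý, T. Wannerer, *From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies*, arXiv:2202.10116.
14. M. A. Mouamine, F. Mussnig, *The vectorial Hadwiger theorem on convex functions*, arXiv:2504.04952.
15. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, second edition, Cambridge University Press, 2014.
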